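\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{TTheorem}{Theorem I (1991)}
\newtheorem*{ARSTheorem}{Theorem II (2009)}
\newtheorem*{Classical}{Theorem III (Classical results)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Nontangential Limits without Analytic Capacity]
{Nontangential Limits and Invariant Subspaces without Analytic Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
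In 2009, A. Aleman, S. Richter and C. Sundberg proved that the functions in an
irreducible $P^t(\mu)$ space on the disk have nontangential limits almost
everywhere with respect to the part of $\mu$ on the circle, and that if this part
is nonzero, then every nonzero invariant subspace has index one. Their proof, and
the later ones, rest on Thomson's coloring scheme and on Tolsa's theorems about
analytic capacity. We give a short proof, for all $1\le t<\infty$, that needs
neither. Both are replaced by the fact that no analytic function on the disk has
modulus $|z|^{3/2}$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

We write $\D$ for the open unit disk, $\T$ for its boundary, $m$ for normalized
arclength on $\T$, and $A$ for area measure on $\mathbb{C}$, scaled so that
$A(\D)=1$. All measures other than $A$ are finite Borel measures with compact
support, and $\|\nu\|$ is the total variation of $\nu$. Fix $1\le t<\infty$, with
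conjugate exponent $s$. For a positive measure $\mu$, the space $P^t(\mu)$ is the
closure of the analytic polynomials in $L^t(\mu)$. It is \textit{irreducible} if
$0$ and $1$ are the only characteristic functions in it. The set
$\mbox{abpe}(P^t(\mu))$ of \textit{analytic bounded point evaluations} consists of
the points having a neighborhood on which $|p|\le M\|p\|_{L^t(\mu)}$ for some
constant $M$ and all polynomials $p$. If $f\in P^t(\mu)$ and $p_n\to f$, then the
polynomials $p_n$ converge locally uniformly on this set to an analytic function.
That function depends only on $f$ and agrees with $f$ there $\mu$-a.e. We always
represent $f$ by a Borel function that equals it on $\mbox{abpe}(P^t(\mu))$.

Two theorems form the background. The first is the existence part of
J.~Thomson's structure theorem \cite{thomson}.

\begin{TTheorem}
If $P^t(\mu)\ne L^t(\mu)$, then $\mathrm{abpe}(P^t(\mu))$ is not empty.
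\end{TTheorem}

The second, which is our subject, is due to A.~Aleman, S.~Richter and
C.~Sundberg \cite{ars}. It settled a question of J.~Conway and L.~Yang \cite{cy}.

\begin{ARSTheorem}
Let $\mu$ be a positive measure on $\overline{\D}$ with $\mu(\T)>0$. Assume that
$P^t(\mu)$ is irreducible and that $\mathrm{abpe}(P^t(\mu))=\D$.

(a) Each $f$ in $P^t(\mu)$ has nontangential limit $f(\zeta)$ at $\mu$-almost
every $\zeta$ in $\T$.

(b) If $\M\neq\{0\}$ is a closed subspace of $P^t(\mu)$ and $z\M\subseteq\M$, then
$\dim(\M/z\M)=1$.
\end{ARSTheorem}

The proof in \cite{ars} reworks Thomson's coloring scheme with the help of
X.~Tolsa's results on analytic capacity \cite{tolsa}. Shorter routes were found by
Yang \cite{yang} and by J.~Akeroyd, Conway and Yang \cite{acy}, the latter by way
of a Plemelj formula for arbitrary measures. Both use two deep facts. One is
Tolsa's work, which shows that the Cauchy transform of a small measure is small
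outside a set of small analytic capacity. The other is \cite[Lemma~B]{ars}, proved
by the coloring scheme, which says that such a set may be ignored when one
estimates an analytic function.

Here there are no exceptional sets. Given an analytic function $f$ with
$f(0)=\frac32$, we write down a function $\varphi$ with $|\varphi|=|z|^{3/2}$ and
$|\dbar\varphi|\le|f|/2$. Suppose that $u$ is close to $1$ and that $\dbar u$ and
$fu$ are small. Then $\dbar(\varphi u)$ is small, so $\varphi$ is close to an
analytic function, and its modulus forbids this. That is Lemma~\ref{key}, and it
does the work of both of the facts above. Section~2 proves it, and Section~3
deduces Theorem~II using only classical theorems of Fatou, F. and M.~Riesz, and
Privalov. Theorem~I is not used; it drops out at the end. We do not reprove the
capacitary Plemelj formula of \cite{acy}, which this route does not need.

To our knowledge the proof of Lemma~\ref{key} is new, although the use of an
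exponential factor in a $\dbar$-equation recalls the similarity principle of Bers
and Vekua. The surrounding framework is borrowed. Estimating $f$ through the
identity $f\,\C(\nu)=\C(f\nu)$, for an annihilating measure $\nu$, is the method
of \cite{thomson}, \cite{brennan}, \cite{ars}, \cite{yang} and \cite{acy}.
Lemma~\ref{KT} is essentially due to T.~Kriete and T.~Trent \cite{kt}, and
Lemma~\ref{basic} is well known. The function $\Phi$ in the proof of part (b)
comes from \cite[Theorem~3.2]{ars}, and we use it in the form given in \cite{yang}.

\section{\textbf{An Estimate for Point Evaluations}}

The Cauchy transform of a complex measure $\nu$ is
\[
\C(\nu)(w)=\int\frac{d\nu(z)}{z-w}.
\]
The integral converges absolutely for $A$-almost every $w$, and $\C(\nu)$ is
analytic off the support of $\nu$. Since $\int_\D|z-w|^{-1}dA(w)\le2$ for every
$z$,
\begin{equation}\label{L1}
\int_\D|\C(\nu)|\,dA\le2\|\nu\|.
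\end{equation}
We also need the standard product rule: for $\varphi\in C^1_c(\mathbb{C})$,
\begin{equation}\label{product}
\varphi\,\C(\nu)=\C(\tau)\quad A\mbox{-a.e.},\qquad\mbox{where}\quad
d\tau=\varphi\,d\nu-\C(\nu)\,\dbar\varphi\,dA.
\end{equation}
Indeed, the Cauchy--Green formula
$\varphi(w)=-\int(\xi-w)^{-1}\dbar\varphi(\xi)\,dA(\xi)$ gives
\[
\frac{\varphi(z)-\varphi(w)}{z-w}
=\int\frac{\dbar\varphi(\xi)}{(z-\xi)(\xi-w)}\,dA(\xi),
\]
and we integrate this against $d\nu(z)$. Fubini's Theorem applies whenever
$\int|z-w|^{-1}d|\nu|(z)<\infty$.

Define an absolute constant $c$ by
\begin{equation}\label{defc}
3c=\inf\left\{\int_\D\big||H(z)|-|z|^{3/2}\big|\,dA(z):
\mbox{$H$ is analytic in $\D$}\right\}.
\end{equation}
Then $c>0$. Otherwise a minimizing sequence, being bounded in $L^1(\D,A)$, would
have a subsequence converging locally uniformly to an analytic function of modulus
$|z|^{3/2}$. But the order of a zero is an integer.

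\begin{lemma}\label{key}
Let $\nu$ be a complex measure such that
\begin{equation}\label{small}
\int_\D|\C(\nu)-1|\,dA+2|\nu|(\D)\le c.
\end{equation}
Then every function $f$ analytic in a neighborhood of $\overline{\D}$ satisfies
\[
c\,|f(0)|\le\int_\D|f\,\C(\nu)|\,dA.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $f(0)=\frac32$. Near $\overline{\D}$ put
\[
G(z)=\int_0^z\frac{f(w)-\frac32}{w}\,dw,\qquad
\varphi(z)=|z|^{3/2}e^{-i\operatorname{Im}G(z)}.
\]
This function is $C^1$, and we use a cutoff equal to $1$ near $\overline{\D}$ to
regard it as a member of $C^1_c(\mathbb{C})$. Since
$-i\operatorname{Im}G=(\overline G-G)/2$, on $\D\setminus\{0\}$ we have
\[
\dbar\varphi
=\varphi\cdot\left(\frac{3}{4\bar z}+\frac{\bar f-\frac32}{2\bar z}\right)
=\frac{\varphi\bar f}{2\bar z}.
\]
Thus $|\varphi|\le1$ and $|\dbar\varphi|\le|f|/2$ on $\D$.

Let $u=\C(\nu)$, let $\tau$ be as in \eqref{product}, and let $H$ be the Cauchy
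transform of the restriction of $\tau$ to $\mathbb{C}\setminus\D$. Then $H$ is
analytic in $\D$ and $\varphi u-H=\C(\tau|_\D)$ a.e. By \eqref{L1},
\[
\int_\D|\varphi u-H|\,dA\le2|\tau|(\D)\le2|\nu|(\D)+\int_\D|fu|\,dA.
\]
Since $|\varphi|=|z|^{3/2}$ on $\D$, it follows from \eqref{defc} and
\eqref{small} that
\[
3c\le\int_\D|\varphi-H|\,dA
\le\int_\D|1-u|\,dA+\int_\D|\varphi u-H|\,dA
\le c+\int_\D|fu|\,dA.
\]
Hence $\int_\D|fu|\,dA\ge2c\ge c|f(0)|$.
\end{proof}

\begin{notation}
Let $\omega$ be the measure $dz/(2\pi i)=z\,dm$ on $\T$, so that $\C(\omega)=1$ in
$\D$. For $\lambda\in\D$ and a complex measure $\sigma$ on $\overline{\D}$, set
\[
b_\lambda(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad
Q_\lambda(z)=|b_\lambda'(z)|=\frac{1-|\lambda|^2}{|1-\bar\lambda z|^2},\qquad
\|\sigma\|_\lambda=\int Q_\lambda\,d|\sigma|.
\]
On $\T$ the function $Q_\lambda$ is the Poisson kernel, so $\|\omega\|_\lambda=1$.
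We call a measure \textit{annihilating} if it integrates every polynomial to zero.
\end{notation}

\begin{lemma}\label{mobius}
Let $\nu$ be an annihilating measure on $\overline{\D}$ and let $\lambda\in\D$. If
$\|\nu-\omega\|_\lambda\le c/4$, then
\[
c\,|f(\lambda)|\le2\|f\nu\|_\lambda
\]
for every $f$ analytic in a neighborhood of $\overline{\D}$.
\end{lemma}

\begin{proof}
First let $\lambda=0$. We have $|\nu|(\D)\le\|\nu-\omega\|$, and
$\C(\nu)-1=\C(\nu-\omega)$ in $\D$. So \eqref{small} holds, by \eqref{L1}. Taylor
expansion shows that $\nu$ annihilates every function analytic near
$\overline{\D}$, in particular $(f(z)-f(w))/(z-w)$ for $w\in\D$. Therefore
$f\,\C(\nu)=\C(f\nu)$ a.e. in $\D$, and Lemma~\ref{key} and \eqref{L1} give
$c|f(0)|\le2\|f\nu\|$.

For general $\lambda$, transport each measure $\sigma$ on $\overline{\D}$ to the
measure $\tilde\sigma$ given by
\[
\int F\,d\tilde\sigma=\int(F\circ b_\lambda)\,b_\lambda'\,d\sigma.
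\]
Then $\|\tilde\sigma\|=\|\sigma\|_\lambda$, the measure $\tilde\nu$ is
annihilating, and $\tilde\omega=\omega$ by a change of variable. Apply the first
case to $\tilde\nu$ and $f\circ b_\lambda^{-1}$.
\end{proof}

\section{\textbf{Boundary Values and the Index}}

From now on, $\lambda\to\zeta$ means that $\lambda$ tends to $\zeta\in\T$ within
an arbitrary Stolz angle $\{\lambda\in\D:|\lambda-\zeta|\le\alpha(1-|\lambda|)\}$.
We quote the following from \cite[Chapters I--III]{koosis}.

\begin{Classical}\mbox{}

(1) (Fatou) A nonnegative harmonic function in $\D$ has finite nontangential
limits $m$-a.e. The Poisson integral of $k\in L^1(m)$ has nontangential limit
$k(\zeta)$ at $m$-almost every $\zeta$.

(2) (F. and M. Riesz) An annihilating measure on $\T$ is absolutely continuous
with respect to $m$.

(3) (Privalov) An analytic function in $\D$ with nontangential limit $0$ on a set
of positive $m$-measure is identically zero.
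\end{Classical}

Our first lemma shows that the hypothesis of Lemma~\ref{mobius} is met, up to a
constant factor, near almost every point where $\nu|_\T$ has nonzero density.

\begin{lemma}\label{KT}
Let $\nu$ be a complex measure on $\overline{\D}$ with $\nu|_\T=k\omega$, where
$k\in L^1(m)$, and let $f\in L^1(|\nu|)$. Then for $m$-almost every $\zeta$,
\begin{equation}\label{limits}
\|\nu-k(\zeta)\omega\|_\lambda\to0\quad\mbox{and}\quad
\|(f-f(\zeta))\nu\|_\lambda\to0\qquad\mbox{as }\lambda\to\zeta.
\end{equation}
In particular, $\|\nu\|_\lambda\to|k(\zeta)|$.
\end{lemma}

\begin{proof}
We have
\[
\|\nu-k(\zeta)\omega\|_\lambda
=\int_\T Q_\lambda|k-k(\zeta)|\,dm+\int_\D Q_\lambda\,d|\nu|.
\]
The first term tends to $0$ for almost every $\zeta$, by Fatou's Theorem applied
to $|k-a|$ for all $a$ in a countable dense subset of $\mathbb{C}$. For the second,
let $R_n=\{1-\frac1n<|z|<1\}$. Off $R_n$ in $\D$, we have $Q_\lambda\to0$ uniformly
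as $|\lambda|\to1$. On the other hand,
\[
\int_{R_n}Q_\lambda\,d|\nu|\le
U_n(\lambda):=\int_{R_n}\operatorname{Re}
\frac{1+\bar\lambda z}{1-\bar\lambda z}\,d|\nu|(z),
\]
and $U_n$ is a nonnegative harmonic function. Its nontangential limit $U_n^*$
satisfies $\int U_n^*\,dm\le U_n(0)=|\nu|(R_n)\to0$. Hence, for almost every
$\zeta$,
\[
\limsup_{\lambda\to\zeta}\int_\D Q_\lambda\,d|\nu|\le\inf_nU_n^*(\zeta)=0.
\]
This proves the first limit in \eqref{limits}. Applying it to both $f\nu$ and
$\nu$ gives the second, because
\[
(f-f(\zeta))\nu=\big(f\nu-f(\zeta)k(\zeta)\omega\big)
-f(\zeta)\big(\nu-k(\zeta)\omega\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{basic}
Let $\mu$ be as in Theorem II.

(i) If $E\subseteq\T$ is a Borel set and $|\nu|(E)=0$ for every annihilating
measure $\nu=g\mu$ with $g\in L^s(\mu)$, then $\mu(E)=0$.

(ii) $\mu|_\T\ll m$.
\end{lemma}

\begin{proof}
(i) By the Hahn--Banach Theorem, $\bar z\chi_E\in P^t(\mu)$. So
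$\chi_E=z\cdot\bar z\chi_E$ belongs to $P^t(\mu)$, and evaluation at the origin
sends it to $0$. Thus it is not the function $1$, and irreducibility gives
$\mu(E)=0$.

(ii) Let $\nu$ be an annihilating measure on $\overline{\D}$. The function
$h(\xi)=\int_\D Q_z(\xi)\,d\nu(z)$ is in $L^1(m)$, and
$\int ph\,dm=\int_\D p\,d\nu$ for all polynomials $p$. So $\nu|_\T+hm$ is
annihilating, and $\nu|_\T\ll m$ by Theorem~III~(2). Now apply (i) to the sets of
$m$-measure zero.
\end{proof}

\begin{proof}[Proof of Theorem II, part (a)]
Let $E$ be the Borel set of points $\zeta\in\T$ at which $f$ fails to have
nontangential limit $f(\zeta)$. Let $\nu=g\mu$ be annihilating, with
$g\in L^s(\mu)$, and write $\nu|_\T=k\omega$. For $|\nu|$-almost every
$\zeta\in\T$, we have both \eqref{limits} and $k(\zeta)\ne0$. Fix such a $\zeta$.

As $\lambda\to\zeta$, eventually $\|\nu/k(\zeta)-\omega\|_\lambda\le c/4$. For
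such $\lambda$, apply Lemma~\ref{mobius} to $\nu/k(\zeta)$ and $p_n-f(\zeta)$,
where the polynomials $p_n$ tend to $f$ in $L^t(\mu)$. Since $Q_\lambda$ is
bounded on $\overline{\D}$, we may let $n\to\infty$ to get
\[
c\,|k(\zeta)|\,|f(\lambda)-f(\zeta)|\le2\|(f-f(\zeta))\nu\|_\lambda.
\]
The right side tends to $0$ as $\lambda\to\zeta$, so $\zeta\notin E$. Therefore
$|\nu|(E)=0$, and $\mu(E)=0$ by Lemma~\ref{basic}~(i).
\end{proof}

\begin{proof}[Proof of Theorem II, part (b)]
The subspace $z\M$ is closed, because multiplication by $z$ is bounded below on
$P^t(\mu)$. Indeed, $|f|\le2|zf|$ where $|z|\ge\frac12$, while on the disk
$|z|\le\frac12$ we have $|f|\le2\max_{|z|=1/2}|zf|\le M\|zf\|_{L^t(\mu)}$.

By part (a), a nonzero member of $P^t(\mu)$ cannot vanish identically in $\D$.
Choose $e\in\M\setminus\{0\}$ whose order of vanishing at the origin is least.
Then $e\notin z\M$. Given $f\in\M$, the quotient $q=f/e$ is analytic near the
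origin, and it is enough to show that $f-q(0)e\in z\M$. So let
$\beta\in L^s(\mu)$ annihilate $z\M$. By the Hahn--Banach Theorem, we need only
prove that
\begin{equation}\label{goal}
\int(f-q(0)e)\,\beta\,d\mu=0.
\end{equation}

The measure $\nu=z\beta\mu$ annihilates $\M$. For $\lambda\in\D$ put
\[
F_\lambda=e(\lambda)f-f(\lambda)e\in\M,\qquad
\Phi(\lambda)=\int\frac{F_\lambda(z)}{z-\lambda}\,d\nu(z).
\]
Since $F_\lambda(\lambda)=0$, the integrand extends analytically across the
diagonal of $\D\times\D$. It is bounded by a multiple of $1+|f(z)|+|e(z)|$,
locally uniformly in $\lambda$. Hence $\Phi$ is analytic in $\D$. We claim that
$\Phi\equiv0$.

The function $F_\lambda/(1-\bar\lambda z)$ belongs to $\M$, so
\[
\Phi(\lambda)=\int\left(\frac1{z-\lambda}+\frac{\bar\lambda}{1-\bar\lambda z}\right)
F_\lambda\,d\nu=\int\frac{F_\lambda}{b_\lambda}\,b_\lambda'\,d\nu.
\]
Let $\Delta_\lambda=\{|b_\lambda|\le\frac12\}$ and
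$\epsilon_\lambda=\max_{\Delta_\lambda}|F_\lambda|$. Then
$|F_\lambda/b_\lambda|\le2|F_\lambda|$ off $\Delta_\lambda$, and
$|F_\lambda/b_\lambda|\le2\epsilon_\lambda$ on $\Delta_\lambda$ by the maximum
principle. Thus
\begin{equation}\label{Phi}
|\Phi(\lambda)|\le2\|F_\lambda\nu\|_\lambda+2\epsilon_\lambda\|\nu\|_\lambda.
\end{equation}
Let $\zeta$ be a point at which both $f$ and $e$ satisfy \eqref{limits} and the
conclusion of part (a). These points form a set of positive $m$-measure, since
$\mu(\T)>0$ and $\mu|_\T\ll m$. Let $\lambda\to\zeta$. Then $\|\nu\|_\lambda$
stays bounded, and $\|F_\lambda\nu\|_\lambda\to0$ because
\[
F_\lambda=e(\lambda)\big(f-f(\zeta)\big)-f(\lambda)\big(e-e(\zeta)\big)
+\big(e(\lambda)f(\zeta)-f(\lambda)e(\zeta)\big).
\]
For $z\in\Delta_\lambda$ we have $|z-\lambda|\le2\min(1-|z|,1-|\lambda|)$. So the
disks $\Delta_\lambda$ shrink to $\zeta$ inside a wider Stolz angle, and
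$\epsilon_\lambda\to0$ as well. By \eqref{Phi}, $\Phi(\lambda)\to0$, and the claim
follows from Theorem~III~(3).

For small $\lambda\ne0$ we may divide $\Phi(\lambda)$ by $e(\lambda)$, which gives
\[
\int\frac{f(z)-q(\lambda)e(z)}{z-\lambda}\,z\,\beta(z)\,d\mu(z)=0.
\]
For $z$ near $0$ the fraction equals $e(z)(q(z)-q(\lambda))/(z-\lambda)$ and is
uniformly bounded. Elsewhere it is bounded by a multiple of $|f|+|e|$. As
$\lambda$ tends to $0$ the integrand tends to $(f-q(0)e)\beta$ at every point,
including $z=0$, where both vanish. Dominated convergence yields \eqref{goal}.
\end{proof}

Theorem II is now proved. Because Lemma~\ref{key} is local, it has two further
consequences. Write $B(\lambda,r)=\{z:|z-\lambda|<r\}$, and suppose that $a\ne0$
and
\begin{equation}\label{scaled}
\int_\D|\C(\nu)(\lambda+rw)-a|\,dA(w)+\frac2r\,|\nu|(B(\lambda,r))\le c|a|.
\end{equation}
Then the image of $\nu/(ar)$ under $z\mapsto(z-\lambda)/r$ satisfies
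\eqref{small}. So if $f\in L^1(|\nu|)$ is analytic near $\overline{B(\lambda,r)}$
and $f\,\C(\nu)=\C(f\nu)$ a.e. on that disk, Lemma~\ref{key} and \eqref{L1} give
\begin{equation}\label{scaledbound}
c\,|a|\,|f(\lambda)|\le\frac2r\,\|f\nu\|.
\end{equation}

\begin{proof}[Proof of Theorem I]
Take a nonzero annihilating measure $\nu=g\mu$ with $g\in L^s(\mu)$. By the
Cauchy--Green formula, $\C(\nu)$ does not vanish almost everywhere. So it has a
Lebesgue point $\lambda_0$ with $a:=\C(\nu)(\lambda_0)\ne0$ and
$|\nu|(B(\lambda_0,r))=O(r^2)$. If $r$ is small, then \eqref{scaled} holds for all
$\lambda\in B(\lambda_0,r)$. Now \eqref{scaledbound}, applied to polynomials, and
H\"older's inequality show that $\lambda_0\in\mbox{abpe}(P^t(\mu))$.
\end{proof}

\begin{remark}
The method of \cite{acy} also treats the closure $R^t(K,\mu)$ of the rational
functions with poles off a compact set $K$ that carries $\mu$, and so does ours.
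Let $K\subseteq\overline{\D}$, and let $\nu=g\mu$, with $g\in L^s(\mu)$,
annihilate these rational functions. In the proof of Lemma~\ref{mobius}, use
\eqref{scaledbound} on $B(0,\frac12)$ with $a=1$. This gives
$c|f(\lambda)|\le4\|f\nu\|_\lambda$ for each such rational $f$, provided
$\Delta_\lambda\subseteq K$ and $\|\nu-\omega\|_\lambda\le c/8$. The proof of part
(a) then shows that each $f\in R^t(K,\mu)$ has nontangential limit $f(\zeta)$ at
$|\nu|$-almost every $\zeta\in\T$ near which every Stolz angle consists of
analytic bounded point evaluations for $R^t(K,\mu)$.
\end{remark}

We have made no attempt to find good constants. The example $\nu=0$ shows that the
answer to our last question is at most $1$.

\begin{question}
What is the supremum of the numbers that can replace $c/4$ in Lemma~\ref{mobius},
if the constant in the conclusion is allowed to change?
\end{question}

\end{document}
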